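\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\down}[2]{{\downarrow}_{#1}\,#2}
\newcommand{\Down}[2]{{\Downarrow}_{#1}\,#2}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\safe}{\mathit{safe}}
\newcommand{\tp}{\mathit{top}}

\title{Canonical Minimal Automata for Regular Tree Languages\\ and Regular Cost Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deterministic automata capture neither all regular languages of infinite trees nor all regular cost functions. In these settings their place is taken by \emph{guidable} and \emph{history-deterministic} automata. We associate a canonical alternating parity automaton, with transition-based acceptance, with every regular language of infinite trees. Its states can be injected into those of every guidable automaton for the language, in a way that preserves the languages of the states. We prove the same for every regular cost function over finite words or finite trees. For cost functions over trees, we first show that guidable automata exist. Both results rest on a structure theorem: every class of alternating parity tree automata under fair simulation equivalence has a canonical member with the least number of states. The construction is effective, but we do not give a polynomial bound on its running time.
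\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

By the Myhill--Nerode theorem, a regular language of finite words determines a set of states that every deterministic automaton for it must contain, and these states suffice. Deterministic automata on infinite words have no such canonical form, and their minimization is NP-complete~\cite{Sch10,AE25}. Abu Radi and Kupferman recovered the classical picture for co-B\"uchi languages by passing to \emph{good-for-games} (GFG) automata~\cite{HP06} with transition-based acceptance: these have a canonical minimal form, computable in polynomial time~\cite{AK22}. Their result led to canonical representations of all $\omega$-regular languages, by chains of co-B\"uchi automata~\cite{ES22} and by \emph{layered automata}~\cite{CLW26}, which are alternating.

On infinite words, GFG automata are a succinct alternative to deterministic ones. In two other central settings, deterministic automata are too weak, and a notion like GFGness is a necessity. The first is that of infinite trees. A nondeterministic tree automaton is \emph{guidable} if it can follow, transition by transition, every nondeterministic automaton for a subset of its language. Every regular tree language has a guidable automaton~\cite{CL08}, and these automata are a basic tool in the study of the index hierarchy~\cite{CL08,NS21}. The second setting is that of \emph{regular cost functions}~\cite{Col09,CL10}, where the corresponding word automata are called \emph{history-deterministic}. We are not aware of a canonical minimal automaton in either setting.

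The arguments for words do not carry over. They start from \emph{semantic determinism}: one may assume that every state recognizes a residual language, so two automata that read the same prefix are in equivalent states. A tree automaton may have to commit to a language that is strictly smaller than the one it still could accept. For example, an automaton for ``finitely many nodes are labeled $b$'' has to declare that some subtrees contain no $b$ at all (see Section~\ref{example}). Two guidable automata may commit at different times and to different languages. What they do have in common is that each \emph{fairly simulates} the other~\cite{HKR02}. Fair simulation, however, behaves poorly with respect to minimization. Merging equivalent states may change the language~\cite{EWS05}, and the minimization procedure for ordinary simulation~\cite{BG03} does not extend to it~\cite{BG02}.

We show that canonical minimal automata exist in both settings, provided that alternation is allowed. For a regular language $L$ of infinite trees, we define an alternating parity automaton $\M_L$ that depends only on $L$ and recognizes it. Every guidable automaton for $L$ has, for each state of $\M_L$, a separate state with the same language. So $\M_L$ is no larger than any of them. It also keeps their defining property, as it simulates the nondeterministic automata for subsets of $L$ (Theorem~\ref{trees}). We obtain an automaton $\M_f$ with the same properties for every regular cost function $f$ over finite words or trees (Theorem~\ref{costs}). For trees, this requires showing that guidable cost automata exist (Theorem~\ref{guidable cost}).

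Both automata come from a canonical form for alternating parity tree automata up to fair simulation (Theorem~\ref{canonical}). Its main ingredient is a retraction theorem: if a transitive relation is a fair simulation of an automaton by itself, then the states that are not related to themselves can be eliminated. When the simulation is routed through a second automaton, this eliminates the states that have no equivalent in it. The proof runs many copies of the automaton on top of each other and uses the fact that two of them must be in the same state. This takes the place of semantic determinism.

Several ideas are borrowed. Safe components, saturation, and the selection of maximal safe behaviors come from~\cite{KS15,AK22}. Treating the priorities one at a time, and letting the two players alternately choose where to continue, follows layered automata~\cite{CLW26}. Automata with exits, compared by a game, are close to the terms of free $\mu$-lattices~\cite{San02}.

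Our results have two limitations. Minimality is relative to guidable automata and to the automata that are simulation equivalent to them, and not to all automata for the language. Also, unlike~\cite{AK22,CLW26}, we prove only that the canonical automaton is computable.

\section{Preliminaries}\label{prelim}

We fix a finite alphabet $\Sigma$ and a finite nonempty set $D$ of \emph{directions}. A \emph{tree} is a map from $D^*$ to $\Sigma$. When $|D|=1$, trees are words.

Let $P$ be a finite set of \emph{exits}. Exits are needed only in inductions; ordinary automata have none. An \emph{automaton over $P$} is $\A=\tup{Q,\delta}$, where $Q$ is a finite set of states and $\delta$ maps each state and letter to a positive Boolean formula, possibly true or false. The atoms of the formulas are \emph{exit atoms} $\tup{d,e}\in D\times P$ and \emph{moves} $\tup{d,p,s}$, where $d\in D$, the \emph{priority} $p$ is a positive integer, and $s\in Q$ is the \emph{target}. We identify logically equivalent formulas, and say that an atom \emph{occurs} in a formula if the formula depends on it. We write $\A^q$ for $\A$ with initial state $q$.

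An infinite sequence of priorities is \emph{accepting} if the least priority that appears infinitely often is even. An automaton without exits reads a tree by means of the usual game. At a node labeled $\sigma$ and a state $q$, Eve picks a set of moves that satisfies $\delta(q,\sigma)$, Adam picks a move in the set, and the play continues in its direction from its target. A player who cannot proceed loses, and Eve wins the accepting infinite plays. The language $L(\A^q)$ consists of the trees on which she wins. An automaton is \emph{nondeterministic} if each formula is a disjunction of \emph{transitions}, namely conjunctions of one move in each direction.

The \emph{dual} of an automaton is obtained by dualizing its formulas and adding $1$ to all priorities. Shifting all priorities by the same even number has no effect on acceptance or on the game below.

A \emph{matching} from a formula $\varphi$ to a formula $\psi$ is a finite relation $\rho$ between moves of equal direction with the following property: whenever a set $X$ of atoms satisfies $\varphi$, the exit atoms in $X$ together with the $\rho$-images of the moves in $X$ satisfy $\psi$. A matching remains one when it is restricted to moves that occur in the two formulas.

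Let $\A$ and $\B$ be automata over the same exits. A position in the \emph{simulation game from $\A$ to $\B$} is a pair $(q,s)$ of a state of $\A$ and a state of $\B$. In each round, Spoiler picks a letter $\sigma$, Duplicator picks a matching from $\delta_\A(q,\sigma)$ to $\delta_\B(s,\sigma)$, and Spoiler picks a pair in it. The two targets form the next position. A player who cannot proceed loses. An infinite play induces a \emph{left play} in $\A$ and a \emph{right play} in $\B$, and Duplicator wins unless the left play is accepting and the right one is not. This is fair simulation for alternating automata, as in~\cite{AHKV98,FW05}. For nondeterministic automata it amounts to Spoiler choosing a transition, Duplicator answering with a transition, and Spoiler choosing a direction.

We write $q\le s$ if Duplicator wins from $(q,s)$, and $q\sim s$ if $q\le s$ and $s\le q$. In the latter case the states are \emph{equivalent}. The \emph{class} $[q]$ is the $\sim$-class of $q$ among the states of all automata over the same exits. A set of positions is a \emph{winning relation} if Duplicator can win from each of them without leaving the set. We compose relations from left to right.

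A \emph{system} from $\A$ to $\B$ is a finite graph that describes a winning strategy. Its nodes are labeled by positions, and its edges by a letter and a pair of moves. For a node labeled $(q,s)$, the pairs on its outgoing $\sigma$-edges form a matching from $\delta_\A(q,\sigma)$ to $\delta_\B(s,\sigma)$ that uses only moves occurring in these formulas. Each edge leads to a node labeled by the two targets, and Duplicator wins along every infinite path.

\begin{prop}\label{basic}\hfill
\begin{enumerate}
\item The identity relation is winning, and so are unions and compositions of winning relations.
\item Every winning relation is the set of labels of some system.
\item A relation is winning from $\A$ to $\B$ iff its inverse is winning from the dual of $\B$ to the dual of $\A$.
\item If there are no exits and $q\le s$, then $L(\A^q)\subseteq L(\B^s)$.
\end{enumerate}
\end{prop}

\begin{proof}
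Item~1 holds since a composition of matchings is a matching. Item~2 is finite-memory determinacy of finite Muller games~\cite{Zie98}. For item~3, the inverse of a matching is a matching between the dual formulas. For item~4, Eve plays in $\B$ the image of the set she would play in $\A$, and translates Adam's choice back through the matching.
\end{proof}

We describe strategies with the help of three conventions. First, a \emph{tower} of height $m$ consists of states $q_0,\ldots,q_m$ and of \emph{links}, where the $i$-th link is a node labeled $(q_{i-1},q_i)$ in some system. Duplicator plays from $(q_0,q_m)$ by composing the matchings of the links. Each pair in the composition comes from a \emph{chain} $x_0,\ldots,x_m$ of moves, according to which she updates the links. If the play at one level is accepting, then so are the plays above it.

Second, suppose that formulas are substituted for atoms on both sides of a matching. To obtain a new matching, it suffices to match the formula substituted for $x$ to the one substituted for $y$, for each matched pair $(x,y)$. Here an exit atom is regarded as matched with itself.

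Third, Duplicator may \emph{restart} her strategy after a left move of priority $1$, since she wins every play with infinitely many such moves.

\section{Minimizing Automata up to Fair Simulation}\label{min}

In this section we show how to eliminate states with the help of a simulation of an automaton by itself. We fix a set of exits and a finite interval $J$ of priorities.

A \emph{pair} $\tup{\A,R}$ consists of an automaton $\A=\tup{Q,\delta}$ with priorities in $J$ and a transitive winning relation $R$ from $\A$ to $\A$. The \emph{core} of the pair is $T=\{t : t\mathrel{R}t\}$. We denote the reflexive closure of $R$ by $\preceq$. It is winning too.

A pair $\tup{\B,S}$ is a \emph{variant} of $\tup{\A,R}$ if it has the same core $T$, and there are winning relations $E$ from $\A$ to $\B$ and $F$ from $\B$ to $\A$, both containing the identity on $T$, such that
\[
EF\subseteq{\preceq}\qquad\text{and}\qquad S=FRE .
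\]
Given such $E$ and $F$, the relation $FRE$ is automatically transitive and winning, so only its core has to be checked. By composing the witnessing relations, a variant of a variant is a variant. The states in $T$ keep their classes in every variant.

An automaton $\B$ with the same states as $\A$ is a \emph{twin} of $\A$ if Duplicator wins from every position $(q,q)$, both from $\A$ to $\B$ and from $\B$ to $\A$, without leaving $\preceq$. By composition, $\preceq$ is then winning in both directions, and so $\tup{\B,R}$ is a variant.

\begin{thm}\label{retract}
Every pair has a variant whose set of states is its core.
\end{thm}

The proof is by induction on the length of $J$, for all sets of exits, and occupies the rest of the section. If $J$ is empty, then there are no moves, and we restrict $\A$ to $T$. Otherwise, we may assume that $J=[1,k]$. Indeed, by Proposition~\ref{basic}(3), the statement is invariant under dualization, and it is invariant under even shifts.

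\subsection{Tight Automata}

A move is a \emph{reset} if its priority is $1$, and is \emph{safe} otherwise. Consider the graph with an edge from $q$ to $s$ whenever a safe move with target $s$ occurs in a formula of $q$. Its strongly connected components are the \emph{safe components} of $\A$. For a safe component $K$, let $\tp(K)$ be the greatest priority of a safe move that occurs within $K$, or $1$ if there is none. Let $K_t$ be the safe component of $t$. The \emph{weight} of the pair is
\[
\Big(\sum_{t\in T}\tp(K_t),\ \sum_{t\in T}|K_t|\Big),
\]
and weights are compared lexicographically. A change that introduces no new occurrences of safe moves does not increase the weight.

For a direction $d$ and a state $h$, let $\down{d}{h}=\bigvee_{t\preceq h}\tup{d,1,t}$. The automaton is \emph{saturated} if each of its formulas is a positive combination of exit atoms and formulas $\tup{d,p,s}\vee\down{d}{s}$. Thus, a reset to any $t\preceq s$ can stand in for a move to $s$.

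An automaton is \emph{stricter} than another one with the same states if each of its formulas implies the corresponding formula of the other. The pair $\tup{\A,R}$ is \emph{tight} if none of its variants has a smaller weight, $\A$ is saturated, and $\A$ has no other saturated twin of the same weight that is stricter.

\begin{prop}\label{tight}
A pair whose weight is least among its variants has a tight twin. In a tight pair, no safe move leaves a safe component.
\end{prop}

\begin{proof}
Let $\A'$ be obtained by replacing each move $x=\tup{d,p,s}$ by $x\vee\down{d}{s}$. From $\A$ to $\A'$, Duplicator copies the moves. From $\A'$ to $\A$, she follows a strategy for $\preceq$ in $\A$. When it matches $x$ with $y$, she also matches the resets in $\down{d}{s}$ with $y$, and restarts after them. Thus $\A'$ is a saturated twin, and its weight is still least. We then pass to stricter saturated twins of the same weight for as long as possible.

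For the second claim, replace by $\down{d}{s}$ each safe move $\tup{d,p,s}$ that leaves a safe component. The result is saturated, stricter, and has no new safe moves. It is a twin, as a play changes components finitely often after its last reset. By tightness, no formula has changed.
\end{proof}

\subsection{Self-Simulations of Tight Automata}\label{self}

Throughout this subsection, $\tup{\A,R}$ is tight and $G$ is a system from $\A$ to $\A$ whose labels are in $R$.

An edge of $G$ is \emph{safe} if its left move is safe. A set of nodes is \emph{closed} if no safe edge leaves it. It is \emph{over} a safe component $K$ if the left states of its labels are in $K$. A \emph{ring} is a nonempty sequence of nodes whose labels are $(s_0,s_1),(s_1,s_2),\ldots,(s_m,s_0)$. Note that the nodes of a ring need not be connected by edges, and that the states on a ring are in $T$.

Our goal is to show that if a closed set over $K$ contains a ring, then its rings cover $K$. We start with closed sets that contain no ring. For each label $(s,h)$ in such a set, Adam is already allowed to turn a safe move to $s$ into a reset to $h$.

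\begin{lem}\label{options}
Let $N_0$ be a closed set with no ring, and let $O$ be its set of labels. No formula of $\A$ changes when each safe move $\tup{d,p,s}$ is replaced by
\[
\tup{d,p,s}\wedge\bigwedge_{(s,h)\in O}\down{d}{h}.
\]
\end{lem}

\begin{proof}
Let $\A'$ be the result. For $(s,h)\in O$, the formula $\down{d}{s}$ implies $\down{d}{h}$. So, for a safe move $x$ with target $s$, the substitution turns $x\vee\down{d}{s}$ into $(x\vee\down{d}{s})\wedge\bigwedge_h\down{d}{h}$. Hence $\A'$ is saturated. It is stricter than $\A$ and has no new safe moves, so it suffices to show that it is a twin. From $\A'$ to $\A$, Duplicator copies the moves.

From $\A$ to $\A'$, she keeps a tower $q_0,\ldots,q_m$ whose links are in $N_0$, where $(q_0,q_m)$ is the actual position. Initially $m=0$. Since $N_0$ has no ring, always $m<|Q|$. Consider a chain $x_0,\ldots,x_m$ in direction $d$, with targets $s_0\preceq\cdots\preceq s_m$.
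\begin{itemize}
\item If the chain contains a reset, let $x_i$ be the first one. She matches $x_0$ with $\tup{d,1,s_i}$, which is possible by saturation, and cuts the tower to height $i$. The remaining links have followed safe edges, so they are in $N_0$.
\item Otherwise, she matches $x_0$ with $x_m$, and with $\tup{d,1,h}$ for each $(s_m,h)\in O$. If Spoiler picks the reset to $h$, she adds on top of the tower a link from $N_0$ labeled $(s_m,h)$.
\end{itemize}
Assume that the left play is accepting, and let $m$ be the least height that appears infinitely often. From some point on, the first $m$ links are never removed. So the plays at levels $0,\ldots,m$ are accepting, and eventually contain no resets. From then on, the tower cannot be cut to height $m$. As this height appears infinitely often, the height is eventually constant, and the right play coincides with the accepting play at level $m$.
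\end{proof}

\begin{cor}\label{prune}
Let $N_0$ be a closed set with no ring. In a matching of $G$, we may delete any edges that have a reset on the left or that end in $N_0$, provided that we match every reset with itself.
\end{cor}

\begin{proof}
Let $X$ satisfy the left formula. By Lemma~\ref{options}, it still does so after we drop every safe move $\tup{d,p,s}$ for which $X$ does not satisfy some $\down{d}{h}$ with $(s,h)\in O$. Consider a deleted pair $(x,y)$ with $x$ still in $X$, and let $h$ be the target of $y$. Then $X$ satisfies $\down{d}{h}$, and so does its image. By saturation, $y$ is not needed.
\end{proof}

Next, we show that Duplicator cannot avoid priority $2$ on the left. Otherwise, part of the component could be shifted to lower priorities.

\begin{lem}\label{shift}
Let $K$ be a safe component with $\tp(K)\ge3$. Let $N_0\subseteq N$ be closed sets over $K$ such that $N$ contains a ring and $N_0$ does not. Then some edge from $N$ has left priority $2$ and ends outside $N_0$.
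\end{lem}

\begin{proof}
Assume otherwise. By Corollary~\ref{prune}, we can change the matchings in $N$ so that they consist of resets matched with themselves and of edges of $G$ with left priority at least $3$. Let
\[
U=\{u\in K:\text{ some node in $N$ is labeled $(u,h)$ with } h\preceq u\}.
\]
Then $U\subseteq T$, and $U$ is not empty, as $N$ contains a ring.

We define an automaton $\B$ with a \emph{shifted part} and an \emph{original part}. The shifted part has a state $s^\flat$ for each $s\in K$. For $u\in U$ we let $u^\flat=u$, and the other states $s^\flat$ are new. The formulas of $s^\flat$ are those of $s$, with the moves of priority $2$ replaced by true, each move $\tup{d,p,r}$ with $p\ge3$ replaced by $\tup{d,p-2,r^\flat}$, and the resets unchanged. The original part has the states $Q\setminus U$ and the formulas of $\A$, except that safe moves into $U$ become resets. Let
\begin{align*}
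E&=\{(q,q):q\in Q\}\cup\{(s,s^\flat):s\in K\},\\
F&={\preceq}\cup\{(s^\flat,q):\text{ some node in $N$ is labeled $(s,h)$ with }h\preceq q\}.
\end{align*}
By the definition of $U$, the two parts of $F$ contain the same pairs $(u,q)$ for $u\in U$.

To see that $E$ is winning, let Duplicator answer each move by its counterpart. In the shifted part, moves of priority $2$ need no answer. After the last reset of an accepting left play, the right play either stays in the original part and has the same priorities, or enters the shifted part for good and has the same priorities decreased by $2$.

To see that $F$ is winning, let Duplicator play as follows. In the original part she follows a strategy for $\preceq$ in $\A$. From $(s^\flat,q)$ she composes the changed matchings, starting in a node labeled $(s,h)$, with a strategy for $(h,q)$. This is a matching from the formula of $s^\flat$, as moves of priority $2$ are not used. She restarts after every left move of priority $1$. The positions stay in $F$, and after the last restart the left play stays in one part, where its acceptance agrees with that of the underlying play of $\A$.

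Clearly $EF\subseteq{\preceq}$. The relation $FRE$ agrees with $R$ on $Q$. If it related a new state $s^\flat$ to itself, we would have a label $(s,h)$ in $N$ with $h\preceq s$, and then $s\in U$. So its core is $T$, and $\tup{\B,FRE}$ is a variant.

No safe move connects the two parts. Hence $\tp(K_t)$ has decreased for $t\in U$ and has not increased for the other states in $T$. This contradicts tightness.
\end{proof}

We use Lemma~\ref{shift} together with two simple observations, valid in every system. First, the strongly connected components of a closed set, with respect to its safe edges, can be ordered so that no safe edge leads to a later component. Every initial segment in this order is closed. Second, consider a path that traverses all the safe edges within one such component infinitely often. Duplicator wins along it, and therefore:
\begin{itemize}
\item[$(\dagger)$] If a safe edge within the component has a reset on the right, then the least left priority of the safe edges within the component is odd, and so is at least $3$.
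\end{itemize}

\begin{lem}\label{cover}
If a closed set $V$ over a safe component $K$ contains a ring, then every state of $K$ lies on a ring in $V$.
\end{lem}

\begin{proof}
Let $N$ be the shortest initial segment of $V$ that contains a ring, let $Z$ be its last component, and let $N_0=N\setminus Z$. Every safe edge from $N$ lies within $Z$ or ends in $N_0$. By $(\dagger)$ and Lemma~\ref{shift}, no safe edge within $Z$ has a reset on the right. By Corollary~\ref{prune}, we may therefore delete all the edges from $N$ that have a reset on either side, and match resets with themselves.

Let $\I$ be obtained from $\A$ by regarding each reset $\tup{d,1,t}$ as an exit atom $\tup{d,t}$, for a new exit $t$. We have turned $N$ into a system from $\I$ to $\I$. By Proposition~\ref{tight}, the restriction $\I_K$ of $\I$ to $K$ is an automaton. Let $R_N$ be the transitive closure of the labels of $N$, restricted to $K\times K$. Then $\tup{\I_K,R_N}$ is a pair with priorities in $[2,\tp(K)]$, and $R_N\subseteq R$. Its core $U$ is the nonempty set of states that lie on rings in $N$.

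By the induction hypothesis of Theorem~\ref{retract}, this pair has a variant $\C$ with states $U$ and priorities in $[2,\tp(K)]$. Let $\B$ be obtained from $\A$ in two steps. The states in $U$ get their formulas from $\C$, with the new exit atoms turned back to resets. The safe moves from $K\setminus U$ into $U$ become resets.

Then $\B$ is a twin of $\A$. In both directions, Duplicator copies the moves until the position is $(u,u)$ with $u\in U$. She then follows the strategy that relates $\I_K$ and $\C$, which stays in $\preceq$, until both plays take the same reset, and then she restarts. Between two resets of $\A$, the play of $\B$ has at most one additional reset.

No value $\tp(K_t)$ or $|K_t|$ is greater in $\B$ than in $\A$. If $U\ne K$, then $|K_t|$ is smaller for $t\in U$, contradicting tightness. So $U=K$.
\end{proof}

\subsection{Removing the States Outside the Core}

Apply Lemma~\ref{cover} to a system whose set of labels is $R$, and to the set of all its nodes over a safe component that meets $T$. A node labeled $(t,t)$ is a ring, so the component is contained in $T$. Thus, in a tight pair, the core can be left only by resets. It remains to redirect them.

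\begin{lem}\label{junk}
Every tight pair has a variant of the same weight whose set of states is $T$.
\end{lem}

\begin{proof}
Let $\C$ have the states $T$ and the formulas of $\A$, with each reset $\tup{d,1,h}$ replaced by
\[
\bigwedge_{g\in T,\ h\preceq g}\ \ \bigvee_{t\in T,\ t\preceq g}\tup{d,1,t}.
\]
There are no new safe moves. So it suffices to show that $F=R\cap(T\times Q)$ is winning from $\C$ to $\A$, and that $E=R\cap(Q\times T)$ is winning from $\A$ to $\C$. All links below have labels in $R$. Note that $\preceq$ and $R$ agree on pairs with a member in $T$, and that a state that appears twice in a tower is in $T$.

From $(t,q)\in F$, Duplicator uses the tower $t,\ldots,t,q$ of height $m=|Q|$. Consider a chain $x_0,\ldots,x_m$ with targets $s_0,\ldots,s_m$. If $x_0$ is safe, she matches it with $x_m$ and continues. Suppose that $x_0$ is a reset. Two of the targets coincide, so there is $g\in T$ with $s_0\preceq g\preceq s_m$. She matches with $x_m$ all the resets in the conjunct of $g$, and restarts. This strategy stays in $F$ and wins.

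From $(q,t)\in E$, she keeps a tower whose top state is the actual state of $\C$. She starts with the single link $(q,t)$. Consider a chain $x_0,\ldots,x_m$ in direction $d$ with targets $s_0,\ldots,s_m$. If $x_m$ is safe, then $s_m\in T$, and she matches $x_0$ with $x_m$. If $x_m$ is a reset, she handles each conjunct $g$ as follows. She adds a link $(s_m,g)$ on top, cuts the tower at its lowest state $t'$ that is in $T$, and matches $x_0$ with $\tup{d,1,t'}$. This is possible since $t'\preceq g$. The states below $t'$ are distinct, so the height is at most $|Q|$.

Assume that the left play is accepting. If the right play has finitely many resets, then the tower is eventually fixed, and the right play is accepting. Otherwise, let $m$ be the least height to which the tower is cut infinitely often. From some point on, the first $m$ links are never replaced, so the play at level $m$ eventually has no resets. After a later cut to height $m$, the right play follows this level forever and has no further resets, a contradiction.
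\end{proof}

To complete the proof of Theorem~\ref{retract}, take a variant of least weight, and apply Proposition~\ref{tight} and Lemma~\ref{junk}. One more application of Proposition~\ref{tight} gives the following.

\begin{thm}\label{tight core}
Every pair with priorities in $[1,k]$ has a tight variant of least weight whose set of states is its core.
\end{thm}

\section{Canonicity}\label{can}

Let $X$ be a finite set of classes over the exits $P$. An automaton \emph{presents} $X$ if it has a state in each class in $X$. In this section we define a canonical presentation $\M(X)$. We first identify the classes that its states must have, then their safe behaviors, and then continue recursively with one priority less.

\subsection{Lean Presentations}

Let $\Lambda$ be the set of classes that appear in \emph{every} presentation of $X$. It is finite and contains $X$. A presentation is \emph{lean} if its set of classes is exactly $\Lambda$. We call a presentation $\C$ \emph{tight} if the pair $\tup{\C,\le}$ is tight, for some interval $[1,k]$.

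\begin{prop}\label{lean}
Let $\A$ present $X$ with priorities in $[1,k]$. Then $X$ has a tight lean presentation with priorities in $[1,k]$, whose states are states of $\A$ and have the same classes as in $\A$.
\end{prop}

\begin{proof}
Suppose that some class of $\A$ is missing from a presentation $\B$. Let $q\mathrel{R}q'$ if $q\le b\le q'$ for some state $b$ of $\B$. This relation is transitive and winning, and its core consists of the states that have an equivalent in $\B$. By Theorem~\ref{retract}, we obtain a presentation of $X$ on a strict subset of the states. We repeat this until the presentation is lean.

We then apply Theorem~\ref{tight core} with the relation $\le$, whose core consists of all the states. The relation of the resulting variant is winning and contains $\le$, so it is $\le$.
\end{proof}

\subsection{Safe Behaviors}

For a lean presentation $\A$, we define an automaton $\A_\safe$ with the same states, over the exits $P\uplus\Lambda$. Let
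\[
\Down{d}{s}=\bigvee_{\ell\in\Lambda,\ \ell\le[s]}\tup{d,\ell}.
\]
In $\A_\safe$, each reset $\tup{d,1,s}$ is replaced by $\Down{d}{s}$, and each safe move $\tup{d,p,s}$ by $\tup{d,p,s}\vee\Down{d}{s}$. The \emph{safe behavior} of a state is its class in $\A_\safe$. It corresponds to the safe language of~\cite{AK22}. We show that the safe behaviors in a tight presentation are as small as possible.

\begin{prop}\label{weakest}
Let $\C$ and $\B$ be lean presentations of $X$, with $\C$ tight. For every state $q$ of $\C$, there is a state $b\sim q$ of $\B$ whose safe behavior is at least that of $q$.
\end{prop}

\begin{proof}
Let $K$ be the safe component of $q$. Let $G_1$ and $G_2$ be systems for $\le$ from $\C$ to $\B$ and from $\B$ to $\C$. Let $G$ be their composition: its nodes are pairs of nodes that agree on the state of $\B$, and its edges are pairs of edges that agree on the letter and on the move of $\B$. For a set $W$ of nodes of $G_1$, let $\widetilde W$ be the set of nodes of $G$ whose first member is in $W$.

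The nodes of $G_1$ over $K$ form a closed set. It contains a node labeled by two equivalent states, as $\C$ and $\B$ have the same classes. Let $N$ be the shortest initial segment that contains such a node, let $Z$ be its last component, and let $N_0=N\setminus Z$. The sets $\widetilde N$ and $\widetilde N_0$ are closed. All the states involved in a ring of $G$ are equivalent, including the intermediate states of $\B$, so $\widetilde N_0$ has no ring. On the other hand, $\widetilde N$ has one, as a label $(s,b)$ with $s\sim b$ can be composed with $(b,s)$.

If a safe edge within $Z$ had a reset on the right, then, by $(\dagger)$, the sets $\widetilde N$ and $\widetilde N_0$ would contradict Lemma~\ref{shift}. Hence, every safe edge from $N$ with a reset on the right ends in $N_0$.

We claim that $N$, with the edges whose two moves are safe, is a system from $\C_\safe$ to $\B_\safe$. Only the matching property needs a proof. Let $Y$ satisfy the left formula in $\C_\safe$, and let $Y'$ be the set of atoms of $\C$ whose replacements are satisfied by $Y$. Then $Y'$ satisfies the left formula in $\C$. Apply Lemma~\ref{options} to $\widetilde N_0$, and drop from $Y'$ the safe moves whose additional conjuncts are not satisfied by $Y'$. It suffices to show, for each edge $(x,y)$ with $x$ still in $Y'$, that the image of $Y$ satisfies the replacement of $y$. Let $d$ be the direction of the two moves, and let $s\le b$ be their targets.
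\begin{itemize}
\item If $Y$ satisfies $\Down{d}{s}$, then its exit atoms satisfy $\Down{d}{b}$.
\item Otherwise, $x$ is safe and belongs to $Y$. If $y$ is safe too, then it is in the image.
\item If $x$ is safe and $y$ is a reset, then the edge ends in $N_0$. Let $h\sim b$ be a state of $\C$. Then $(s,h)$ is a label in $\widetilde N_0$, so $Y'$ satisfies $\down{d}{h}$. Hence $Y$ satisfies $\Down{d}{h}$, which is $\Down{d}{b}$.
\end{itemize}
This proves the claim. By Lemma~\ref{cover}, the state $q$ lies on a ring in $\widetilde N$. So $N$ has a node labeled $(q,b)$ with $b\sim q$, and $b$ is as required.
\end{proof}

For $\ell\in\Lambda$, let $X_\ell$ be the set of maximal safe behaviors of the states of class $\ell$ in a tight lean presentation. By Proposition~\ref{weakest}, for any two such presentations, each safe behavior in class $\ell$ in one is below a safe behavior in class $\ell$ in the other. Two finite sets related in this way have the same maximal elements. This gives the following.

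\begin{cor}\label{invariant}
The sets $X_\ell$ depend only on $X$.
\end{cor}

\subsection{Obtaining the Canonical Automaton}

We now show that the sets $X_\ell$ are all we need. Let $\I$ be an automaton over $P\uplus\Lambda$ that presents $\bigcup_\ell X_\ell$ and does not use priority $1$. Let $\widehat\I$ be the automaton over $P$ that is obtained by replacing each exit atom $\tup{d,\ell}$, for $\ell\in\Lambda$, by the disjunction of the resets $\tup{d,1,m}$ to the states $m$ whose class in $\I$ belongs to $X_\ell$.

\begin{lem}\label{assemble}
Let $\C$ be a tight lean presentation of $X$. If a state $m$ of $\I$ is equivalent to a state $q$ of $\C_\safe$, then $m$ in $\widehat\I$ is equivalent to $q$ in $\C$.
\end{lem}

\begin{proof}
As $\C$ is saturated, it is obtained from $\C_\safe$ by replacing each $\tup{d,\ell}$ by the disjunction of the resets to the states of class $\ell$. In both directions, Duplicator follows a winning strategy between $\I$ and $\C_\safe$, and it remains to match the two replacements of $\tup{d,\ell}$.

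From $\widehat\I$ to $\C$, she answers a reset to $m'$ by a reset to a state of class $\ell$ whose safe behavior is the class of $m'$ in $\I$. From $\C$ to $\widehat\I$, she answers a reset to $t$ by a reset to a state whose class in $\I$ is a member of $X_\ell$ above the safe behavior of $t$. In both cases she can restart.
\end{proof}

The \emph{depth} of $X$ is the least $k\ge0$ such that $X$ has a presentation with priorities in $[1,k]$. We define $\M(X)$ by induction on the depth.
\begin{itemize}
\item If the depth is $0$, then $X$ has a presentation without moves. Two states without moves are equivalent iff they have the same formulas. We let $\M(X)$ have one state for each class in $X$, with these formulas.
\item If the depth is $k>0$, let $X'$ be the set of duals of the classes in $\bigcup_\ell X_\ell$. By Proposition~\ref{lean}, the union has a presentation with priorities in $[2,k]$, so $X'$ has depth at most $k-1$. Let $\I$ be the dual of $\M(X')$. We define $\M(X)=\widehat\I$.
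\end{itemize}
By Corollary~\ref{invariant}, this definition involves no choices. In particular, it commutes with renaming letters and directions.

\begin{thm}\label{canonical}
The automaton $\M(X)$ presents $X$, and for every presentation $\A$ of $X$ the following hold.
\begin{enumerate}
\item There is an injection $\iota$ from the states of $\M(X)$ to those of $\A$ such that $m\sim\iota(m)$ for all $m$.
\item If the priorities of $\A$ are in $[1,k]$, then so are those of $\M(X)$.
\item $\M(X)$ is computable, up to isomorphism, from $\A$ and states that represent $X$.
\end{enumerate}
\end{thm}

\begin{proof}
We proceed by induction on the depth. The case of depth $0$ is immediate. For positive depth, let $\C$ be the tight lean presentation that is obtained from $\A$ in Proposition~\ref{lean}.

By the induction hypothesis, $\I$ presents $\bigcup_\ell X_\ell$. Each $X_\ell$ is nonempty, so, by Lemma~\ref{assemble}, $\M(X)$ presents $\Lambda$, and hence $X$. The dual of $\C_\safe$ presents $X'$. So, again by the induction hypothesis, there is an injection $\iota$ such that each state $m$ of $\I$ is equivalent to $\iota(m)$ in $\C_\safe$. By Lemma~\ref{assemble}, the state $m$ in $\M(X)$ is equivalent to $\iota(m)$ in $\C$, and thus in $\A$. This proves item~1. Item~2 holds since $\M(X')$ has priorities in $[1,k-1]$.

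For item~3, simulation is decidable, and there are finitely many automata with given states, exits, and priorities. Thus we can test whether $X$ has a presentation with $|X|$ states and no moves. Otherwise, we search for a presentation with fewest states among those with priorities in $[1,k]$. It is lean by Proposition~\ref{lean}. Its variants on the same states are exactly the automata in which every state keeps its class. By Theorem~\ref{tight core}, they include one of least weight among all variants, so we can find a tight one by exhaustive search. From it we obtain a presentation of $X'$, and recurse.
\end{proof}

In particular, any two presentations of $X$ with the least number of states are related by a bijection that preserves classes.

\section{Canonicity for Guidable Automata}\label{guid}

Theorem~\ref{canonical} concerns classes. To obtain an automaton that depends only on a language or on a cost function, we need to associate a class with it. In this section, automata have no exits and come with an initial state, and simulation between automata refers to their initial states.

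A nondeterministic automaton is \emph{trim} if every target of a transition accepts some tree. Trimming an automaton, by deleting the other transitions, does not affect its ability to simulate trim automata. Indeed, by Proposition~\ref{basic}(4), Duplicator never answers a nonempty state by an empty one.

\subsection{Regular Tree Languages}

Let $D=\{0,1\}$. A trim nondeterministic automaton $\A$ is \emph{guidable} if $\B\le\A$ for every trim nondeterministic $\B$ with $L(\B)\subseteq L(\A)$.

\begin{thm}[\cite{CL08}]\label{CL}
Every regular tree language $L$ is recognized by a nondeterministic parity automaton $\A$ with the following property. For every nondeterministic parity automaton $\B$ with $L(\B)\subseteq L$, there is a map that chooses a transition of $\A$ for each state of $\A$ and transition of $\B$, and that turns accepting runs of $\B$ into accepting runs of $\A$.
\end{thm}

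If $\B$ is trim, then every accepting left play in the simulation game extends to an accepting run of $\B$. So such a map is a winning strategy for Duplicator. Hence, every automaton that is guidable in the sense of~\cite{CL08} is, after trimming, guidable in our sense. Priorities on states can be put on the moves that enter them.

Any two guidable automata for $L$ simulate each other. Let $x_L$ be their class, and let $\M_L=\M(\{x_L\})$. Any state of class $x_L$ may serve as its initial state. Theorem~\ref{canonical} and Proposition~\ref{basic}(4) now yield our first main result.

\begin{thm}\label{trees}
Every regular language $L$ of infinite trees is recognized by a canonical alternating parity automaton $\M_L$, which simulates every trim nondeterministic automaton for a subset of $L$. For every guidable automaton $\A$ for $L$, the states of $\M_L$ can be injected into those of $\A$ in a way that preserves their languages. If $\A$ has priorities in $[1,k]$, then so does $\M_L$, and $\M_L$ is computable from $\A$.
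\end{thm}

\subsection{Regular Cost Functions}

We turn to finite trees, with an arbitrary $D$. Some letters are \emph{leaf letters}. They label the leaves, and their formulas are true or false. All other nodes have a child in each direction.

Along a sequence of priorities, the \emph{counter} of an odd priority $p$ holds the number of occurrences of $p$ since the last priority below $p$. The \emph{cost} of the sequence is the supremum of the values of the counters. Note that an infinite sequence of finite cost is accepting. For a finite tree $t$, let $\val{\A}(t)$ be the least $n$ such that Eve can win on $t$ with all plays of cost at most $n$, or $\infty$ if she cannot win. These are the alternating hierarchical B-automata of~\cite{CL10}, written with priorities as in~\cite{CF16}.

We write $f\sqsubseteq g$ if $f$ is bounded on every set on which $g$ is bounded. Functions are considered up to the induced equivalence, and a \emph{regular cost function} is one that is defined by an automaton. A trim nondeterministic automaton $\A$ is \emph{guidable} if $\B\le\A$ for every trim nondeterministic $\B$ with $\val{\A}\sqsubseteq\val{\B}$. A nondeterministic word automaton $\Hh$ is \emph{history-deterministic} if for every $n$ there are $n'$ and a rule that chooses transitions according to the prefix read so far, such that the rule accepts each word $w$ with $\val{\Hh}(w)\le n$ at cost at most $n'$.

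\begin{thm}[\cite{Col09,CL10}]\label{known costs}\hfill
\begin{enumerate}
\item Every regular cost function over words is defined by a history-deterministic automaton.
\item Every regular cost function $f$ over finite trees is defined by a nondeterministic automaton.
\item For such $f$, there are a nondeterministic tree automaton $\Ss$ without counters and a regular cost function $g$ over words such that $f$ is equivalent to $t\mapsto\max_r\min_\beta g(r|\beta)$. Here $r$ ranges over the accepting runs of $\Ss$ on $t$, with $\max\emptyset=0$, and $r|\beta$ is the word of transitions and directions along the branch $\beta$, followed by its leaf letter.
\end{enumerate}
\end{thm}

Item~3 is the representation by nondeterministic S-automata, with $g$ evaluating the counters along a branch. We relate costs to simulation in two steps, using the reduction of boundedness to $\omega$-regular games from~\cite{CL10}.

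\begin{lem}\label{pump}
Consider a finite graph whose edges carry a left and a right priority, in which Duplicator wins along every infinite path. A bound on the left cost of paths implies a bound on their right cost. In particular, $\B\le\A$ implies $\val{\A}\sqsubseteq\val{\B}$.
\end{lem}

\begin{proof}
Under a bound on the left cost, there are finitely many configurations of a node and values of the left counters. If a right counter exceeds their number, then a configuration repeats between two of its increments, with no smaller right priority in between. This gives a cycle whose least right priority is odd. Its least left priority is even, as the left counters return to their values. This is impossible.

For the second claim, transfer Eve's strategies along a system, as in Proposition~\ref{basic}(4).
\end{proof}

For a history-deterministic $\Hh$, let $\Hh^+$ be $\Hh$ with an additional state $\bot$ that rejects all leaves. Every state, including $\bot$, can move to $\bot$ with priority $2$ on each non-leaf letter.

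Consider a finite game in which Spoiler and Duplicator produce, round by round, a word for $\Hh$ and a sequence of left priorities. The word is \emph{complete} when a leaf letter is produced. In the \emph{extended game}, Duplicator also builds a run of $\Hh^+$ on the word, letter by letter. The run has to be accepting if the word is complete, and also if the play is infinite and its left priorities are accepting.

\begin{lem}\label{games}
Suppose that for every $n$, Duplicator has a strategy under which $\val{\Hh}$ is bounded on the complete words that are produced at left cost at most $n$. Then she has a positional winning strategy in the extended game.
\end{lem}

\begin{proof}
Her condition is a disjunction of two parity conditions, thus a Rabin condition. So either she wins positionally, or Spoiler wins with finite memory~\cite{Zie98}. In the latter case, every cycle in the graph of his strategy has an even least left priority, so the left cost of all its plays is bounded by some $n$. Let Duplicator use her strategy for $n$, together with the rule of $\Hh$ for the resulting bound. She moves to $\bot$ if the rule is stuck or is about to exceed the cost that it guarantees. Complete words are then accepted, and infinite runs have finite cost. So she defeats his strategy.
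\end{proof}

\begin{cor}\label{hd}
Every trim history-deterministic word automaton is guidable.
\end{cor}

\begin{proof}
Let $\B$ be trim with $\val{\Hh}\sqsubseteq\val{\B}$. Apply Lemma~\ref{games} to the game in which Spoiler produces a run of $\B$. We get that $\B\le\Hh^+$, and trimming $\Hh^+$ gives $\Hh$.
\end{proof}

For trees, we adapt the construction of~\cite{CL08}.

\begin{thm}\label{guidable cost}
Every regular cost function over finite trees is defined by a guidable automaton.
\end{thm}

\begin{proof}
Let $\Ss$ and $g$ be as in Theorem~\ref{known costs}(3) for the function $f$, and let $\Hh$ be history-deterministic for $g$. An \emph{annotation} of an inner node assigns, to each state $h$ of $\Hh^+$ and each transition $\tau$ of $\Ss$ on the letter of the node, a direction $d$ and a move of $\Hh^+$ from $h$ on $(\tau,d)$.

Let $\U$ be the following alternating word automaton, which reads a branch of an annotated tree together with its directions. Its states are pairs $(s,h)$ of states of $\Ss$ and $\Hh^+$, starting from the initial ones. At an inner node, Adam picks a transition of $\Ss$ from $s$ to which the annotation assigns, with $h$, the direction taken by the branch. Then $s$ follows this transition, and $h$ follows the annotated move, which also gives the priority. At a leaf, $\U$ rejects iff $s$ accepts and $h$ rejects. Let $\Hh_1$ be history-deterministic for $\val{\U}$.

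The nondeterministic tree automaton $\A$ guesses an annotation at each inner node, and runs $\Hh_1^+$ along all branches. A bound on $\val{\A}(t)$ gives an annotation of $t$ and a bound on $\val{\U}$ over its branches. For each accepting run $r$ of $\Ss$, following the annotation then yields a branch $\beta$ and an accepting run of $\Hh$ on $r|\beta$ within this bound. Hence $f\sqsubseteq\val{\A}$.

Now let $\B$ be nondeterministic with $f\sqsubseteq\val{\B}$. We show that $\B\le\A$. Consider the game in which Spoiler picks a letter and transitions of $\B$ and $\Ss$, and Duplicator picks a direction. Spoiler may pick a leaf letter only if both current states accept it. The left priorities are those of $\B$, and the word records the transitions of $\Ss$ and the directions.

This game satisfies the assumption of Lemma~\ref{games}. Indeed, given $n$, let $n'$ bound $\max_r\min_\beta\val{\Hh}(r|\beta)$ on the trees $t$ with $\val{\B}(t)\le n$. Suppose that Spoiler could force a complete word of left cost at most $n$ and value above $n'$. By K\"onig's lemma, his strategy would describe a finite tree, with runs of $\B$ and $\Ss$, that violates this bound. As reachability games are determined, Duplicator can prevent this.

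So Duplicator wins the extended game positionally. For each transition of $\B$, her strategy is an annotation, completed arbitrarily outside her winning region. Consider a second game, in which Spoiler picks transitions of $\B$ and directions, and the word is the branch with these annotations. Every play of $\U$ on this word is a play of the first extended game that follows her strategy. Hence, by Lemma~\ref{pump}, a bound on the left cost bounds $\val{\U}$, and thus $\val{\Hh_1}$. By Lemma~\ref{games}, she can build a suitable run of $\Hh_1^+$. She answers a transition of $\B$ by its annotation and by her moves of $\Hh_1^+$ for all directions. This shows that $\B\le\A$.

Finally, take $\B$ that defines $f$. By Lemma~\ref{pump}, $\val{\A}\sqsubseteq f$. So $\A$ defines $f$, and after trimming it is guidable.
\end{proof}

Let $x_f$ be the class of the guidable automata for $f$, and let $\M_f=\M(\{x_f\})$. Each state of $\M_f$ is equivalent to a state whose formulas on leaf letters are constant, so its own formulas on leaf letters are constant too. By Lemma~\ref{pump}, equivalent states define the same cost function. With Theorem~\ref{canonical} and Corollary~\ref{hd}, we obtain our second main result.

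\begin{thm}\label{costs}
Every regular cost function $f$ over finite words or finite trees is defined by a canonical alternating hierarchical B-automaton $\M_f$. For every guidable automaton $\A$ for $f$, and over words for every history-deterministic one, the states of $\M_f$ can be injected into those of $\A$ in a way that preserves their cost functions. If $\A$ has priorities in $[1,k]$, then so does $\M_f$, and $\M_f$ is computable from $\A$.
\end{thm}

\section{An Example}\label{example}

Let $L$ be the set of infinite binary trees over $\{a,b\}$ with finitely many nodes labeled $b$. We use it to show that the canonical states go beyond residual languages.

Consider the automaton $\A$ with states $q$ and $z$, where $q$ is initial. We let $\delta(z,a)=\tup{0,2,z}\wedge\tup{1,2,z}$, and $\delta(z,b)$ is false. The formula $\delta(q,a)$ is the disjunction of
\[
\tup{0,1,q}\wedge\tup{1,1,q},\quad
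\tup{0,2,q}\wedge\tup{1,1,z},\quad
\tup{0,1,z}\wedge\tup{1,2,q},\quad
\tup{0,1,z}\wedge\tup{1,1,z},
\]
and $\delta(q,b)$ is the same with all priorities set to $1$. Clearly $L\subseteq L(\A)$. A tree outside $L$ has a branch on which infinitely many nodes are labeled $b$ or have a $b$ in the subtree of their sibling. Every run has infinitely many resets on this branch. So $L(\A)=L$.

To simulate a trim automaton $\B$ for a subset of $L$, Duplicator sends $z$ exactly in the directions in which the state of $\B$ accepts no tree with a $b$. If her play has infinitely many resets, then the branch can be completed to a tree with infinitely many $b$'s, with a run of $\B$ that is accepting on all other branches. So the left play is not accepting, and $\A$ is guidable.

By Theorem~\ref{trees}, the states of $\M_L$ inject into $\{q,z\}$. If $z$ were not in the image, then the simulation of $\M_L$ by $\A$ would never use $z$. It would then yield an accepting run of $\A$ that avoids $z$, and there is none. Hence $\M_L$ has two states, and every guidable automaton for $L$ has a state that accepts only the tree without $b$. This is so although membership in $L$ never depends on the labels of finitely many nodes.

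\section{Discussion}\label{disc}

Canonicity of GFG co-B\"uchi automata and of layered automata rests on the residual languages and on deterministic safe components. Our proof uses neither. The classes in $\Lambda$ replace the residual languages, and tightness replaces the normal form of the safe components. What remains essential is that priorities are attached to moves, so that each player can be offered additional choices at no cost in states.

The main question we leave open is efficiency. Fair simulation between parity automata is NP-hard when the number of priorities is not bounded~\cite{Pra24}. Guidable automata have more structure, and we do not know whether $\M_L$ can be computed from one in polynomial time. A second question is whether the states of $\M_L$ have a direct description in terms of $L$, like the congruences of~\cite{CLW26}. Finally, Theorem~\ref{canonical} applies whenever the automata for an object have a greatest member under fair simulation, and it would be interesting to find further settings of this kind.

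\section{Glossary}

\subsection{Relations}
\begin{itemize}
\item $q\le s$: Duplicator wins the simulation game from $(q,s)$. Its symmetric part is $\sim$.
\item A \emph{winning relation}: a set of positions within which Duplicator can stay and win.
\item The \emph{core} of $\tup{\A,R}$: the states $t$ with $t\mathrel{R}t$. The reflexive closure of $R$ is $\preceq$.
\item A \emph{ring}: nodes of a system whose labels are $(s_0,s_1),\ldots,(s_m,s_0)$.
\end{itemize}

\subsection{Properties of automata}
\begin{itemize}
\item \emph{Saturated}: a reset to any $t\preceq s$ can stand in for a move to $s$.
\item \emph{Tight}: of least weight, saturated, and with no other stricter saturated twin of the same weight.
\item \emph{Lean}: having only classes that appear in every presentation.
\item \emph{Guidable}: trim, nondeterministic, and simulating every trim nondeterministic automaton with a smaller language or a greater cost function.
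\end{itemize}

\end{document}
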